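\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}
\title{The Asymptotic Capacity of Random Access with Multi-Packet Reception - Collision Resolution Is Worth $2-\sqrt2$ Packets per Slot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a slotted random access channel with Poisson arrivals and feedback, whose receiver decodes up to $r$ simultaneous packets and loses all of them when more are sent. The capacity of this channel is the largest arrival rate that an access algorithm can sustain. It was bounded by Tsybakov, Mikhailov and Likhanov in 1983, but its value is not known for any $r$.

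In this paper, we determine the capacity up to an additive error which vanishes as $r$ grows. It equals $A_r+2-\sqrt2+o(1)$ packets per slot, where $A_r$ is the throughput of optimally loaded ALOHA. A splitting algorithm with one bit of feedback per slot attains this rate. The converse holds for all algorithms, even when the contents of the decoded packets are public. We also find the capacity, to the same accuracy, when the receiver can count the colliding packets up to any given level between $r$ and $2r$.
\end{abstract}

\section{Introduction}\label{sec:intro}
Random access lets a large population of rarely active users share a channel without a schedule. In the classical model, two simultaneous packets destroy each other. A receiver with several antennas, or with a suitable multiple access code, can separate more than one packet. The standard abstraction of such a receiver is the $r$-collision channel, in which a slot succeeds if it holds at most $r$ packets and is lost otherwise.

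The simplest way to use this channel is ALOHA. Each waiting user transmits with a small probability, so that the number of packets in a slot is approximately Poisson. With the best mean load, the throughput is
\begin{equation}\label{eq:aloha}
A_r=\max_{x\ge0}\ \sum_{n=1}^{r}n\,\frac{x^ne^{-x}}{n!}.
\end{equation}
ALOHA does not use the fact that a collision locates a set of users in which many are active. Collision resolution algorithms do, and the capacity problem asks how much can be gained in this way. For $r=1$, where $A_1=1/e$, the published bounds have stood at about $0.4878$ and $0.568$ since the 1980s. The problem for general $r$ goes back to \cite{tml83}.

The main obstacle is the converse. An algorithm may enable an arbitrary set of users, which overlaps many earlier collisions. It may postpone the resolution of a collision, spread it over many slots, or cause collisions in order to gain information. The conditional distribution of the active users then has no simple form. The usual remedy is a genie which reveals the colliding packets, but this gives the algorithm more than a collision really tells it.

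In this paper, we use a genie which keeps the packets of a typical collision hidden, and we show that what it does reveal has a vanishing effect on the throughput for large $r$. The resulting upper bound is met by an explicit algorithm.

\subsubsection*{Main Contribution}
Let $C(r,d)$ be the capacity when the receiver decodes up to $r$ packets and counts up to $r+d$. Thus, $d=0$ is the usual channel, where the size of a collision is never learned. We prove that, as $r\to\infty$,
\[
C(r,0)=A_r+2-\sqrt2+o(1),
\]
and, more generally, that uniformly in $0\le d\le r$,
\[
C(r,d)=A_r+1-(\sqrt2-1)\exp\left(-d\sqrt{\frac{\log r}{r}}\right)+o(1).
\]
The rates are not normalized by $r$. The capacity is about $r-\sqrt{r\log r}$, and the error is a vanishing fraction of a single packet per slot. To our knowledge, these are the first bounds on $C(r,0)$ whose difference tends to zero. The result is asymptotic, and does not determine the capacity for a fixed $r$.

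Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:prelim} gives the model and the basic estimates. Section~\ref{sec:alg} describes and analyses the algorithm. Section~\ref{sec:upper} proves the converse and concludes with the main theorem. Section~\ref{sec:conc} summarizes the paper. The proofs of four lemmas are deferred to Appendix~\ref{sec:proofs}.

\section{Related Work}\label{sec:related}
Collision resolution by splitting was introduced in \cite{capetanakis,tm78}. For $r=1$, its refinements reach a throughput of about $0.4878$ (see \cite{mosely} and the survey \cite{chlebus}). In \cite{pippenger}, Pippenger gave the first nontrivial upper bound, $0.744$. Molle \cite{molle} lowered it to $0.6731$ with a genie that names two of the packets in each collision. The bounds $0.587$ and $0.568$ were obtained in \cite{mt81} and \cite{tl87}, respectively. In \cite{tl90}, the authors showed that $0.490$ is achievable if decoded packets carry information on their arrival times.

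Feedback on the size of a collision can change the answer. For $r=1$, the capacity is $1$ when this size is always reported \cite{pippenger}, and an explicit protocol was given in \cite{ruszinko}. Receivers that count only up to a finite level were studied in \cite{georgiadis}.

The work closest to ours is that of Tsybakov, Mikhailov and Likhanov \cite{tml83}, who derived upper and lower bounds on the capacity as functions of the reception capability. In \cite{likhanov}, the authors used richer feedback to improve the known splitting algorithms by $1.5$--$3\%$, adding part of the next arrival window to the one being resolved. (Our description of these two papers relies on their abstracts and on the account in \cite{stefanovic21}.) In \cite{ghez}, it was shown that controlled ALOHA attains the throughput \eqref{eq:aloha}. Since $A_r/r\to1$ (e.g., \cite{zhang}), the first order behavior of the capacity is known. More recently, \cite{stefanovic20,stefanovic21} analysed binary tree algorithms on this channel, and observed that, with windowed access, their throughput comes close to the lower bound of \cite{tml83} as $r$ grows. Interference cancellation across slots, also treated in \cite{stefanovic21}, gives a different channel and is not considered here.

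We borrow three ideas from this literature. Joining the remainder of a collided window to new arrivals appears in \cite{likhanov}. Revealing packets in order to simplify the conditional distribution is due to \cite{molle}. Bounding the progress made in one slot through an auxiliary function of the state follows \cite{mt81}. The new ingredients are the choice of the split, the genie which leaves collided packets hidden, and a large deviation bound showing that no mixture of earlier collisions does better than resolving them one at a time.

\section{Preliminaries}\label{sec:prelim}
This section defines the channel and collects the estimates used in both bounds. Logarithms are natural, and we write
\[
w=\sqrt{r\log r},\qquad h=\frac wr,\qquad \gamma=2-\sqrt2,\qquad g=1-(\sqrt2-1)e^{-dh}.
\]
A parameter $0<\varepsilon\le1/100$ is fixed, and $r$ is assumed large in terms of $\varepsilon$. Asymptotic notation refers to $r\to\infty$ for fixed $\varepsilon$, and is uniform in all other variables.

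\subsection{System Model}
A packet is identified by its arrival time and by a label, which supplies its private randomness. The packets form a Poisson process of intensity $\lambda$ on $[0,\infty)\times[0,1]$. The \emph{mass} of a set is $\lambda$ times its area, and an interval of arrival times is identified with the strip above it.

Slot $t=0,1,\dots$ occupies the time interval $[t,t+1)$. In this slot, an algorithm \emph{enables} a Borel subset of $[0,t]\times[0,1]$, chosen measurably from the earlier feedback and a common random seed. Every undelivered packet in the enabled set is transmitted. This includes all protocols in which a packet decides according to its arrival time, its private coins, its own past actions and the feedback.

Let $N$ be the number of transmitted packets. If $N\le r$, they are all delivered. Otherwise, there is a \emph{collision} and none is delivered. At the end of the slot, all users learn $\min(N,r+d+1)$, as well as the arrival times and labels of the delivered packets. Here, $d\in\{0,\dots,r\}$.

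Let $D(t)$ be the number of packets delivered in the first $t$ slots. The rate $\lambda$ is \emph{achievable} if some algorithm satisfies $D(t)/t\to\lambda$ almost surely. The capacity $C(r,d)$ is the supremum of the achievable rates. Our results are unchanged if finite mean delay is also required (Remark~\ref{rem:delay}).

\subsection{The Poisson Distribution Above a Threshold}
Let $\pi_n(x)=\Pr(\Poi(x)=n)$ and $Q_n(x)=\Pr(\Poi(x)\ge n)$. We use the Chernoff bound
\begin{equation}\label{eq:chernoff}
\Pr(\Poi(x)\ge y)\le e^{y-x}(x/y)^y\le \exp\left(-\frac{(y-x)^2}{2y}\right),\qquad y\ge x>0.
\end{equation}
After a collision, a Poisson count is known to exceed a threshold. The following lemma, proved in Appendix~\ref{app:trunc}, describes such a count.

\begin{lemma}\label{lem:trunc}
Let $M$ be a $\Poi(\mu)$ variable conditioned on $M\ge\ell$, where $\mu>0$ and $\ell\ge0$ is an integer. Then
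\[
\E M=\mu\,\frac{Q_{\ell-1}(\mu)}{Q_\ell(\mu)}
\qquad\text{and}\qquad
\Var M\le\mu\le\E M\le\max(\mu,\ell)+\sqrt\mu .
\]
\end{lemma}

\subsection{The Loss of ALOHA}
Suppose that a slot has room for $c$ packets, that $Z\sim\Poi(x)$ packets are sent, and that a collision costs $s$. The expected loss and its optimal value are
\[
F_{c,s}(x)=\E(c-Z)_++s\,Q_{c+1}(x),\qquad W(c,s)=\inf_{x\ge0}F_{c,s}(x).
\]
Since $F_{r,r}(x)=r-\E[Z\ind{Z\le r}]$, the loss of ALOHA is $W:=W(r,r)=r-A_r$.

\begin{lemma}\label{lem:aloha}
The following hold.
\begin{itemize}
\item[(i)] For integers $3r/4\le c\le r$ and for $r-3w\le s\le r$, the infimum $W(c,s)$ is attained, and every minimizer $x$ satisfies
\[
c-x=(1+o(1))\sqrt{c\log r},\quad r\pi_c(x)=1+o(1),\quad rQ_{c+1}(x)=(1+o(1))\sqrt{\frac{c}{\log r}}.
\]
Moreover, $W=(1+o(1))w$.
\item[(ii)] For integers $0\le j\le r/4$ and for $0\le R\le3w$,
\[
W(r-j,r-R)\ge W-\gamma hj-(1+o(1))\frac Rw .
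\]
\end{itemize}
\end{lemma}
Thus, ALOHA leaves about $w$ places empty in each slot, and collides about once in $w$ slots. By part (ii), a refund of $R$ for each collision is worth at most about $R/w$ packets per slot. Consequently, to find the capacity up to $o(1)$, it suffices to find the value of a collision up to $o(w)$. The proof is in Appendix~\ref{app:aloha}.

\section{A Splitting Algorithm}\label{sec:alg}
Let $x$ minimize $F_{r,r}$, and let $d'=\min(d,\lfloor\varepsilon w/2\rfloor)$. The algorithm, denoted {\scshape Trim-and-Fill}, works through the arrival axis from left to right, in epochs. An epoch starts as soon as the previous one has ended and the unexamined part of the past has mass at least $2x$. It consists of the following steps.
\begin{enumerate}
\item Enable the next interval $I$ of mass $x$. If there is no collision, the epoch ends.
\item Set $y=\varepsilon w$ if the feedback shows that $N\le r+d'$, and $y=(\sqrt2-1+\varepsilon)w$ otherwise. Divide $I$ into a left part $I_1$ of mass $x-y$ and a right part $I_2$ of mass $y$. Enable $I_1$.
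\item Let $I_3$ be the interval of mass $x-y-\varepsilon w$ which follows $I$. Enable $I_2\cup I_3$.
\item If the interval of Step 2 or of Step 3 collided, enable its two halves in turn, and treat each half that collides in the same way.
\end{enumerate}
When $d=0$, the algorithm only needs to know whether each slot was a collision.

\begin{proposition}\label{prop:lower}
Algorithm {\scshape Trim-and-Fill} achieves every rate below $A_r+g-2\varepsilon-o(1)$.
\end{proposition}
The constant has the following informal explanation when $d=0$. A margin of $zw$ below $r$ gives a collision probability of about $r^{-z^2/2}$. First attempts use $z=1$. A second collision costs a whole slot, so it is negligible only if its probability is $o(1/r)$, and this requires $z=\sqrt2$. However, an interval that has collided holds about $r$ packets rather than $r-w$. Trimming it by $(\sqrt2-1)w$ therefore leaves only $(\sqrt2-1)w$ places empty, instead of the usual $w$. The saving is $(2-\sqrt2)w$, and it occurs once in $w$ slots.

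\begin{proof}
Let $S$ be the number of slots in an epoch, and $U$ the mass it examines. An epoch delivers all the packets in the examined interval and depends on no others. Hence, the pairs $(S,U)$ of successive epochs are i.i.d. Put $p=Q_{r+1}(x)$. By Lemma~\ref{lem:aloha},
\begin{equation}\label{eq:opt}
r-x=(1+o(1))w,\qquad pw=1+o(1),\qquad A_r=x\big(1-p-\pi_r(x)\big)=x(1-p)-1+o(1).
\end{equation}

We first show that Step 4 is needed with probability $o(1/r)$. For each of the two values of $y$, the number of packets in $I_2$ is within $\varepsilon w/2$ of $y$, except with probability $e^{-\Omega(w)}$. We exclude these exceptional events. If $y=\varepsilon w$, then $I_1$ holds at most $r+d'-\varepsilon w/2\le r$ packets. For the other value of $y$, the mass of $I_1$ is $r-(\sqrt2+\varepsilon+o(1))w$. By \eqref{eq:chernoff}, the unconditional probability that this interval holds more than $r$ packets is at most
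\[
r^{-(\sqrt2+\varepsilon+o(1))^2/2}=o(1/r).
\]
A collision in Step 3 requires more than $r-y-\varepsilon w/2$ packets in $I_3$, which exceeds the mass of $I_3$ by $(1+\varepsilon/2+o(1))w$. Given the packets in $I$, this has probability at most $r^{-1/2-\varepsilon/4}$. Since Step 3 is reached with probability $p$, its contribution is also $o(1/r)$.

Step 4 spends two slots on each dyadic subinterval of $I_1$ or $I_2\cup I_3$ that holds more than $r$ packets. Depth zero was treated above. A subinterval at depth $i\ge1$ has mass at most $r2^{-i}$. By \eqref{eq:chernoff}, it holds more than $r$ packets with probability at most $(2^{-i}e^{1-2^{-i}})^r\le0.83^{\,ir}$. Counting both values of $y$, there are at most $4\cdot2^i$ such subintervals. Therefore,
\[
\E S=1+2p+o(1/r).
\]

Given a collision in Step 1, the larger value of $y$ is used with probability
\[
q=\frac{Q_{r+d'+1}(x)}{Q_{r+1}(x)}\le\left(\frac xr\right)^{d'}\le e^{-(1-o(1))d'h}\le e^{-dh}+o(1).
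\]
In the last step we used that $d'h\to\infty$ whenever $d'\ne d$. Now,
\[
\E U=x+p\big(x-2\varepsilon w-(\sqrt2-1)qw\big).
\]
Using $(1+p)/(1+2p)\ge1-p$ and \eqref{eq:opt}, we obtain
\[
\frac{\E U}{\E S}\ge x(1-p)-2\varepsilon-(\sqrt2-1)q-o(1)\ge A_r+g-2\varepsilon-o(1).
\]

Finally, let $\lambda<\E U/\E S$, and let $V_n$ be the unexamined mass of the past when epoch $n$ starts. Then
\begin{equation}\label{eq:lindley}
V_1\le 2x+\lambda,\qquad V_{n+1}\le\max(V_n+\lambda S_n-U_n,\ 2x+\lambda).
\end{equation}
The increments are i.i.d.\ with negative mean, so $V_n/n\to0$ almost surely. By the strong law of large numbers, epoch $n$ starts at a time asymptotic to $n\E U/\lambda$, and the number of packets delivered by then is asymptotic to $n\E U$. Hence, $D(t)/t\to\lambda$.
\end{proof}

\begin{remark}\label{rem:delay}
The algorithm also has finite mean delay. Indeed, Minkowski's inequality and the bound on the dyadic subintervals give $\E S^2<\infty$. A random walk started at zero and reflected there, with i.i.d.\ increments $\xi$ of negative mean, has expectation at most $\Var\,\xi/(2|\E\xi|)$ \cite{kingman}. Thus, \eqref{eq:lindley} gives $\sup_n\E V_n<\infty$. Epoch $n$ serves at most $rS_n$ packets, each with delay at most $V_n/\lambda+S_n$, and $V_n$ is independent of $S_n$. The expected total delay per epoch is therefore bounded.
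\end{remark}

\section{An Upper Bound for All Algorithms}\label{sec:upper}
We now fix an arbitrary algorithm and an arbitrary arrival rate. The proof uses the constants
\[
\rho=1+(1+\varepsilon)h,\qquad\theta=(1+2\varepsilon)h,\qquad\alpha=(\gamma+30\varepsilon)h,\qquad\beta=(1+30\varepsilon)h.
\]

\subsection{The Genie}
The genie maintains a partition of $[0,\infty)\times[0,1]$ into an \emph{explored} region, finitely many \emph{groups}, and a \emph{fresh} region. Initially, everything is fresh. All packets in the explored region have been revealed, and the undelivered ones are called \emph{known}. The packets in the groups are called \emph{hidden}. A group $G$ has a mass $\mu(G)$, an unrevealed number of packets $M(G)$, and a revealed integer lower bound $\ell(G)\ge0$ on this number. It is \emph{regular} if
\[
\mu(G)\ge\sqrt r/h\qquad\text{and}\qquad\ell(G)\le(1+\theta)\mu(G).
\]

To \emph{scan} a set means to explore it continuously, in order of arrival time, revealing the packets that are met. If mass $u$ of a group is scanned and $i$ packets are found, the rest of the group has parameters $\mu-u$ and $(\ell-i)_+$.

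Consider a slot in which $k$ known packets and $H$ hidden packets are enabled, and put $J=k+H$. Let the enabled part of the fresh region have mass $x$ and contain $Z$ packets, so that $N=J+Z$. The genie acts as follows.
\begin{enumerate}
\item[G1.] It scans the enabled parts of the groups, one after another. It stops early if $k$ plus the number of packets found is at least $r+d+1$, and in this case it skips G2.
\item[G2.] Now $J$ has been revealed, and $\ell:=r+d+1-J\ge1$. Suppose that
\begin{equation}\label{eq:nominal}
\ell/\rho\le x\le r.
\end{equation}
The genie then announces whether $Z\ge\ell$. If so, the enabled fresh set becomes a new group, with mass $x$ and lower bound $\ell$. If not, the set is explored completely. When \eqref{eq:nominal} fails, the genie instead scans the set until it finds $\ell$ packets or exhausts it.
\item[G3.] It explores completely every group that is not regular.
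\end{enumerate}
If $N\le r+d$, the whole enabled set is explored. Otherwise, the revealed information shows that $N>r+d$. Hence, the \emph{history}, which consists of the common seed and everything the genie has revealed, determines the feedback and the next enabled set. Also, every delivered packet lies in the explored region.

At the start of each slot, all groups are regular. Moreover, given the history, the packets in the fresh region and in the different groups are independent. They form a Poisson process in the fresh region, and a Poisson process conditioned on $M(G)\ge\ell(G)$ in each group. This follows by induction. Each scan ends at a stopping time, so by the strong Markov property its only effect on the unscanned part is to lower the bound $\ell$ by the number of packets found. The announcement in G2 conditions only the count of the enabled fresh set.

\subsection{A Potential Function}
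Known and hidden packets are easier to deliver than fresh ones. We credit the algorithm with $\beta$ for each known packet and $\alpha$ for each hidden one. In addition, each group carries a reserve
\[
\varphi(M,\mu)=\frac2\varepsilon\left(\sqrt{(M-\rho\mu)_+^2+M}+\sqrt r\right).
\]
The potential is
\[
\Psi=\beta\cdot\#\{\text{known packets}\}+\sum_G\Big(\alpha M(G)+\varphi\big(M(G),\mu(G)\big)\Big).
\]
It is non-negative and integrable, and is initially zero.

\begin{lemma}\label{lem:reserve}
The reserve has the following properties.
\begin{itemize}
\item[(i)] Given the history, step G1 does not increase the expected reserve of any group.
\item[(ii)] A group that is not regular satisfies $(\beta-\alpha)M\le\varphi(M,\mu)$. Hence, step G3 does not increase $\Psi$.
\item[(iii)] If \eqref{eq:nominal} holds and $Z\sim\Poi(x)$, then $\E[\alpha Z+\varphi(Z,x)\mid Z\ge\ell]\le\alpha r+o(w)$.
\end{itemize}
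\end{lemma}
In other words, a deposit of $o(w)$ when a group is formed pays for revealing it later, however the algorithm chooses to divide it. The proof is in Appendix~\ref{app:reserve}.

Let $\Delta$ be the change in $\Psi$ during a slot, omitting step G3 and the changes in the reserves of existing groups. By Lemma~\ref{lem:reserve}, the omitted terms have non-positive expectation. Define the \emph{loss} of the slot as
\[
X=r-N\ind{N\le r}-\Delta .
\]
In a successful slot, all enabled packets leave, so
\begin{equation}\label{eq:success}
X=r-N+\alpha H+\beta k\ge0\qquad\text{if }N\le r.
\end{equation}
In a collision, $X=r-\Delta$. Here, $\Delta$ consists of $\beta-\alpha$ for each packet revealed in G1, $\beta$ for each packet revealed in G2, and $\alpha Z+\varphi(Z,x)$ if a group is formed.

\subsection{The Loss in One Slot}
In this subsection, probabilities are conditioned on the history at the start of the slot. Thus, $k$ and $x$ are constants, and $Z\sim\Poi(x)$ is independent of $H$.

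If a collision forms no group, then at most $r+d+1$ packets are revealed in G1 and G2, so $\Delta\le\beta(2r+1)\le3w$. If it forms a group, then $H\le2r$. By Lemma~\ref{lem:reserve}(iii), the mean of $\Delta$ given $H$ and this event is at most $2(\beta-\alpha)r+\alpha r+o(w)\le3w$. Together with \eqref{eq:success}, this gives
\begin{equation}\label{eq:crude}
\E[X\mid H]\ge\E[X\ind{N>r}\mid H]\ge(r-3w)\Pr(N>r\mid H)\ge0.
\end{equation}

We start with slots that use few known and hidden packets. These slots require an estimate accurate to a fraction of a packet.

\begin{lemma}\label{lem:light}
On the event $J\le r/4$, we have $\E[X\mid H]\ge W-g-32\varepsilon$.
\end{lemma}
\begin{proof}
Fix $J=j\le r/4$, and put $c=r-j$ and $p=Q_{c+1}(x)$, so that $\ell=c+d+1$. If $x>r$, then $p\ge Q_{r+1}(r)\ge1/3$ and \eqref{eq:crude} suffices. If $x=0$, then $X\ge3r/4$. Assume, therefore, that $0<x\le r$.

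Let $bw$ be the expected contribution of G2 to $\Delta$, given $H$ and a collision, and put $R=\beta j+bw$. By \eqref{eq:success},
\begin{align}
\E[X\mid H]&\ge\E(c-Z)_++(1-p)\alpha j+p\big(r-(\beta-\alpha)j-bw\big)\nonumber\\
&=\alpha j+F_{c,r-R}(x).\label{eq:reduce}
\end{align}
We show below that $b\le1+31\varepsilon$, so that $0\le R\le3w$. Since $\alpha-\gamma h=30\varepsilon h$ and $\beta/w=o(h)$, Lemma~\ref{lem:aloha}(ii) then gives
\begin{equation}\label{eq:refund}
\E[X\mid H]\ge W+\varepsilon hj-b-o(1).
\end{equation}

Suppose first that \eqref{eq:nominal} holds. Then $x\ge r/2$, and Lemma~\ref{lem:trunc} shows that for $1\le n\le\ell$,
\[
\frac{Q_{n-1}(x)}{Q_n(x)}\le\rho+x^{-1/2}\le1+\theta .
\]
Hence, a collision forms a group with probability
\[
q=\frac{Q_\ell(x)}{Q_{c+1}(x)}\ge e^{-(1+2\varepsilon)dh}\ge e^{-dh}-\varepsilon .
\]
If a group is formed, G2 contributes at most $\alpha r+o(w)$ on average. Otherwise, it reveals fewer than $\ell\le\rho r$ packets, and contributes at most $\beta r+o(w)$. Thus,
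\[
b\le1+30\varepsilon-(\sqrt2-1)q+o(1)\le g+31\varepsilon,
\]
and the claim follows from \eqref{eq:refund}.

Suppose now that \eqref{eq:nominal} fails, that is, $x<\ell/\rho$. By Lemma~\ref{lem:trunc},
\[
bw\le\beta\,\E[Z\mid Z\ge c+1]\le\beta(r+1+\sqrt r),
\]
so $b\le1+30\varepsilon+o(1)$. If $d\ge\varepsilon w/4$, then $g=1-o(1)$, and \eqref{eq:refund} suffices. If $j\ge\varepsilon r/2$, then $\varepsilon hj\to\infty$, and \eqref{eq:refund} suffices again. In the remaining case,
\[
c+1-x>\ell\,(1-1/\rho)-d\ge\frac{(1-\varepsilon/2)(1+\varepsilon)}{\rho}\,w-\frac{\varepsilon w}4\ge(1+\varepsilon/5)w.
\]
By \eqref{eq:chernoff}, $p\le r^{-1/2-\varepsilon/10}$, and so $Rp=o(1)$. From \eqref{eq:reduce} and Lemma~\ref{lem:aloha}(ii), we obtain
\[
\E[X\mid H]\ge\alpha j+W(c,r)-Rp\ge W-o(1).\qedhere
\]
\end{proof}

For slots that use many known or hidden packets, a first order estimate is enough. It must, however, hold for any mixture of parts of groups.

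\begin{lemma}\label{lem:tail}
Let $m=\E H$. Then $\Var H\le m$. Moreover, if $\Pr(N>r)<2h$, then
\[
r-\E N\ge h\big(x+(\sqrt2-1)m\big)-4\varepsilon w .
\]
\end{lemma}
The lemma states that a slot which rarely collides must leave about $h$ empty places for each fresh packet, and $(\sqrt2-1)h$ for each hidden one. These are the margins used by {\scshape Trim-and-Fill}, and their difference, $\gamma h$, explains the choice of $\alpha$. The proof is in Appendix~\ref{app:tail}.

\begin{proposition}\label{prop:upper}
For all sufficiently large $r$ and all $0\le d\le r$, we have $C(r,d)\le A_r+g+33\varepsilon$.
\end{proposition}
\begin{proof}
We claim that, whatever the history,
\begin{equation}\label{eq:claim}
\E X\ge W-g-33\varepsilon .
\end{equation}
If $k+m\le r/5$, then $\Var J\le r/5$, and Chebyshev's inequality gives $\Pr(J>r/4)\le80/r$. Since $W=o(r)$, Lemma~\ref{lem:light} and \eqref{eq:crude} imply \eqref{eq:claim}.

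Let $k+m>r/5$. If $\Pr(N>r)\ge2h$, then \eqref{eq:crude} gives $\E X\ge(2-o(1))w\ge W$. Assume, therefore, that $\Pr(N>r)<2h$. When $N>r$, the expression $r-N+\alpha H+\beta k$ is at most $r-(1-\beta)N\le\beta r$. Hence, by \eqref{eq:success} and \eqref{eq:crude},
\[
\E X\ge\E\big[(r-N+\alpha H+\beta k)\ind{N\le r}\big]\ge r-\E N+\alpha m+\beta k-2h\beta r,
\]
where $2h\beta r=O(\log r)$. If $r-\E N>2w$, the right-hand side exceeds $W$. Otherwise, $h\E N\ge w-o(w)$. Using Lemma~\ref{lem:tail} and $\sqrt2-1+\gamma=1$, we then have
\[
\E X\ge h\E N+30\varepsilon h(m+k)-4\varepsilon w-o(w)\ge(1+2\varepsilon-o(1))w\ge W .
\]
This proves \eqref{eq:claim}.

We now average over the history. In each slot, the expected number of deliveries plus the expected increase in $\Psi$ is at most $r-W+g+33\varepsilon$. Since $\Psi$ starts at zero and is non-negative, summing over the slots gives
\[
\E D(t)\le(A_r+g+33\varepsilon)\,t .
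\]
If $D(t)/t\to\lambda$ almost surely, Fatou's lemma yields $\lambda\le A_r+g+33\varepsilon$.
\end{proof}

\subsection{The Capacity}
The two bounds together give the main result of the paper.

\begin{theorem}\label{thm:main}
As $r\to\infty$, uniformly in $0\le d\le r$,
\[
C(r,d)=A_r+1-(\sqrt2-1)\exp\left(-d\sqrt{\frac{\log r}{r}}\right)+o(1).
\]
In particular, $C(r,0)=A_r+2-\sqrt2+o(1)$. The latter formula also holds when the only feedback is whether a collision occurred.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:lower} and~\ref{prop:upper},
\[
\limsup_{r\to\infty}\ \max_{0\le d\le r}|C(r,d)-A_r-g|\le33\varepsilon
\]
for every $0<\varepsilon\le1/100$. Let $\varepsilon\to0$. For the last statement, note that the upper bound applies to any weaker feedback, and that {\scshape Trim-and-Fill} with $d=0$ uses only the collision indicator.
\end{proof}

\section{Conclusion}\label{sec:conc}
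We determined the capacity of random access over the $r$-collision channel up to a vanishing additive term. For large $r$, the best possible use of the feedback adds $2-\sqrt2$ packets per slot to the throughput of ALOHA. One bit per slot suffices for this gain, and publishing the number or the contents of the decoded packets adds only $o(1)$. Counting the colliding packets up to $r+d\le2r$ raises the gain towards one packet per slot, with the transition at $d$ of order $\sqrt{r/\log r}$. The exact capacity for fixed $r$, including $r=1$, remains open.

\appendix
\section{Appendix}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:trunc}}\label{app:trunc}
Summing $n\pi_n(\mu)=\mu\pi_{n-1}(\mu)$ over $n\ge\ell$ gives the formula for $\E M$, and hence $\E M\ge\mu$. Multiplying by $n-\ell$ before summing gives $\E[M(M-\ell)]=\mu\,\E[M+1-\ell]$. Equivalently,
\[
\Var M+(\E M-\mu)(\E M-\ell)=\mu .
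\]
Both factors in the product are non-negative. Thus, $\Var M\le\mu$ and $(\E M-\max(\mu,\ell))^2\le\mu$.

\subsection{Proof of Lemma~\ref{lem:aloha}}\label{app:aloha}
For part (i), write
\[
F_{c,s}(x)=c-x+\E(Z-c)_++sQ_{c+1}(x).
\]
At $x=c-2w$, \eqref{eq:chernoff} gives $Q_{c+1}(x)\le r^{-2}$, and the Cauchy--Schwarz inequality gives $\E(Z-c)_+\le\sqrt{xQ_{c+1}(x)}$. Thus, $W(c,s)\le2w+o(1)$. For $x\ge c$, the central limit theorem gives $F_{c,s}(x)\ge sQ_{c+1}(c)\ge r/3$. Hence, the infimum is attained, and every minimizer satisfies $c-2w-1\le x<c$. The condition $F_{c,s}'(x)=0$ reads
\begin{equation}\label{eq:foc}
s\pi_c(x)=\Pr(Z\le c-1),
\end{equation}
and the right-hand side lies in $[1/3,1]$. By Stirling's formula,
\[
-\log\pi_c(x)=\tfrac12\log c+O(1)+\int_x^c\frac{c-u}{u}\,du=\tfrac12\log r+O(1)+(1+o(1))\frac{(c-x)^2}{2c}.
\]
Since the left-hand side is $\log r+O(1)$, we get $c-x=(1+o(1))\sqrt{c\log r}$. Consequently, $\Pr(Z\le c-1)\to1$, and \eqref{eq:foc} gives $r\pi_c(x)\to1$. Next,
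\[
\left(\frac{x}{c+i}\right)^i\le\frac{\pi_{c+i}(x)}{\pi_c(x)}\le\left(\frac xc\right)^i .
\]
Summing the upper bound over $i\ge1$, and the lower bound over $1\le i\le\sqrt c$, gives
\[
Q_{c+1}(x)=(1+o(1))\,\pi_c(x)\sqrt{c/\log r}.
\]
The upper bound also gives $\E(Z-c)_+\le\pi_c(x)c^2/(c-x)^2=o(1)$. Taking $c=s=r$, we obtain $W=(1+o(1))w$.

For part (ii), define, for all integers $n$,
\[
T_n(x)=\sum_{i\ge1}(r+i)\pi_{n+i}(x),\qquad\text{so that}\qquad F_{n,r}(x)=n-x+T_n(x).
\]
The convolution of finite log-concave sequences without internal zeros is log-concave \cite{hoggar}. Applying this to truncations of $(\pi_n(x))$ and of the reflection of $(r+i)_{i\ge1}$, and passing to the limit, shows that the positive sequence $T_n(x)$ is log-concave in $n$.

Let $3r/4\le c<r$, let $x$ minimize $F_{c,r}$, and put $T=T_c(x)$. By part (i), $T=(1+o(1))\sqrt{c/\log r}$. By \eqref{eq:foc},
\[
T_{c-1}(x)-T_c(x)=r\pi_c(x)+Q_c(x)=1 .
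\]
Log-concavity therefore gives $T_{c-i}(x)\le T(1+1/T)^i$ for every integer $i$. Adding an independent $Y\sim\Poi(1)$ to $Z$, we have
\[
T_{c+1}(x+1)=\E\,T_{c+1-Y}(x)\le T\,\E(1+1/T)^{Y-1}=\frac{Te^{1/T}}{1+1/T}\le T+\frac1{2T},
\]
since $e^z\le(1+z)(1+z^2/2)$ for $0\le z\le1$. It follows that
\[
W(c+1,r)-W(c,r)\le\frac1{2T}\le\left(\frac1{\sqrt3}+o(1)\right)h\le\gamma h,
\]
where we used $1/\sqrt3<2-\sqrt2$. Summing over $c$ gives $W(r-j,r)\ge W-\gamma hj$. Finally, let $c=r-j$ and let $x$ minimize $F_{c,r-R}$. By part (i),
\[
W(c,r-R)=F_{c,r}(x)-RQ_{c+1}(x)\ge W(c,r)-(1+o(1))R/w,
\]
which completes the proof.

\subsection{Proof of Lemma~\ref{lem:reserve}}\label{app:reserve}
For part (i), condition also on $M(G)$ and on all packets outside $G$. The packets of $G$ are then independent and uniform in $G$. After mass $u$ has been scanned, let $v=\mu(G)-u$ be the remaining mass, $M_u$ the remaining count, and $K_u=M_u-\rho v$. The process $M_u$ decreases by one at rate $M_u/v$, and between jumps $K_u$ grows at rate $\rho$. Since $(K-1)_+^2\le K_+^2-2K_++1$, the drift of $(K_u)_+^2+M_u$ is
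\[
2\rho(K_u)_++\frac{M_u}v\Big((K_u-1)_+^2-(K_u)_+^2-1\Big)\le2(K_u)_+\left(\rho-\frac{M_u}v\right)=-\frac{2(K_u)_+^2}{v}\le0 .
\]
Thus, $(K_u)_+^2+M_u$ is a bounded non-negative supermartingale, and by Jensen's inequality so is its square root. The scan of $G$ ends at a stopping time, and optional stopping proves the claim.

For part (ii), note that $\beta-\alpha\le h$. If $\ell>(1+\theta)\mu$, then $M>(1+\theta)\mu$, and so
\[
M-\rho\mu\ge M\left(1-\frac\rho{1+\theta}\right)=\frac{\varepsilon hM}{1+\theta}\ge\frac{\varepsilon hM}2 .
\]
If $\mu<\sqrt r/h$, then $hM\le h(M-\rho\mu)_++\rho\sqrt r$. In both cases, $hM\le\varphi(M,\mu)$.

For part (iii), let $M$ be distributed as $Z$ given $Z\ge\ell$. By Lemma~\ref{lem:trunc} and \eqref{eq:nominal}, $\E M\le\rho x+\sqrt r$ and $\Var M\le r$. Hence, $\E(M-\rho x)_+\le2\sqrt r$, and
\[
\E\varphi(M,x)\le\frac2\varepsilon\left(\E(M-\rho x)_++\sqrt{\E M}+\sqrt r\right)\le\frac{10\sqrt r}{\varepsilon}=o(w).
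\]
Also, $\alpha\E M\le\alpha(\rho r+\sqrt r)=\alpha r+o(w)$.

\subsection{Proof of Lemma~\ref{lem:tail}}\label{app:tail}
We use Cram\'er's change of measure. For $\eta\ge0$, let $\Pr_\eta$ have density proportional to $e^{\eta N}$. Under $\Pr_\eta$, the groups and the fresh region remain independent, the intensity on the enabled set is multiplied by $e^\eta$, and the conditions $M(G)\ge\ell(G)$ are unchanged.

Consider a group of mass $\mu$, of which a fraction $a$ is enabled, and let $B$ be the number of its enabled packets. Under $\Pr_\eta$, the total count $M$ is a $\Poi(\mu')$ variable conditioned on $M\ge\ell$, with $\mu'=\mu(1-a+ae^\eta)$. Given $M$, the count $B$ is binomial with success probability $a'=a\mu e^\eta/\mu'$. By Lemma~\ref{lem:trunc},
\[
\E_\eta B=a'\E_\eta M\ge a\mu e^\eta,\qquad
\Var_\eta B=a'(1-a')\E_\eta M+a'^2\Var_\eta M\le\E_\eta B .
\]
Summing over the groups gives $\Var H\le m$, and also $\Var_\eta N\le\E_\eta N$ for every $\eta\ge0$.

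Put $\theta_1=(1+3\varepsilon)h$. The group is regular, so $\mu^{-1/2}=o(h)$, and Lemma~\ref{lem:trunc} gives
\[
\E B\le a\mu\,(1+\theta+\mu^{-1/2})\le a\mu e^{\theta_1}.
\]
Thus, $\E_\eta B\ge e^{\eta-\theta_1}\E B$. Since $\E_\eta B$ is also non-decreasing in $\eta$, we have $\E_\eta B-\E B\ge(\eta-\theta_1)_+\E B$. Similarly, $\E_\eta Z-\E Z\ge x\eta$. Therefore, $\Lambda(\eta)=\log\E e^{\eta(N-\E N)}$ satisfies
\begin{equation}\label{eq:mgf}
\Lambda'(\eta)=\E_\eta N-\E N\ge x\eta+m(\eta-\theta_1)_+,\qquad
\Lambda(\eta)\ge\frac{x\eta^2+m(\eta-\theta_1)_+^2}{2}.
\end{equation}

Assume now that $\Pr(N>r)<2h$, and put $u=2\sqrt r$. If $\E N\ge r+u$, Chebyshev's inequality would give
\[
\Pr(N\le r)\le\frac{\E N}{(\E N-r)^2}\le\frac{r+u}{u^2}\le\frac12,
\]
a contradiction. Thus, $x+m\le\E N<r+u$. If $x+m=0$, then $N=k\le r$ and the lemma is trivial. Otherwise, by \eqref{eq:mgf}, there is an $\eta>0$ with $\E_\eta N=r+u$. For this $\eta$, Chebyshev's inequality gives $\Pr_\eta(r<N<r+2u)\ge1/2$. Hence,
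\[
2h>\Pr(N>r)\ge\tfrac12\exp\big(\Lambda(\eta)-\eta(r+2u-\E N)\big).
\]
Define $h_1>0$ by $(r+u)h_1^2/2=\log(1/(4h))$, so that $h_1=(1-o(1))h$. Taking logarithms, and using \eqref{eq:mgf} and $x+m\le r+u$, we obtain
\begin{align*}
r+2u-\E N&\ge\frac{\log(1/(4h))+\Lambda(\eta)}\eta\\
&\ge x\,\frac{h_1^2+\eta^2}{2\eta}+m\,\frac{h_1^2+(\eta-\theta_1)_+^2}{2\eta}\\
&\ge xh_1+m\left(\sqrt{h_1^2+\theta_1^2}-\theta_1\right).
\end{align*}
In the last step, each fraction was minimized over $\eta>0$. The minima are at $h_1$ and $\sqrt{h_1^2+\theta_1^2}$, respectively. Since $\theta_1\ge h_1$, the coefficient of $m$ is at least
\[
\sqrt2\,h_1-\theta_1=(\sqrt2-1-3\varepsilon-o(1))h.
\]
As $u=o(w)$ and $h(x+m)\le(1+o(1))w$, the lemma follows.

\begin{thebibliography}{99}

\bibitem{tml83}
B.~S. Tsybakov, V.~A. Mikhailov, and N.~B. Likhanov, ``Bounds for packet transmission rate in a random-multiple-access system,'' \emph{Problems of Information Transmission}, vol.~19, no.~1, pp. 50--68, 1983.

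\bibitem{capetanakis}
J.~I. Capetanakis, ``Tree algorithms for packet broadcast channels,'' \emph{IEEE Transactions on Information Theory}, vol.~25, no.~5, pp. 505--515, 1979.

\bibitem{tm78}
B.~S. Tsybakov and V.~A. Mikhailov, ``Free synchronous packet access in a broadcast channel with feedback,'' \emph{Problems of Information Transmission}, vol.~14, no.~4, pp. 259--280, 1978.

\bibitem{mosely}
J.~Mosely and P.~A. Humblet, ``A class of efficient contention resolution algorithms for multiple access channels,'' \emph{IEEE Transactions on Communications}, vol.~33, no.~2, pp. 145--151, 1985.

\bibitem{chlebus}
B.~S. Chlebus, ``Randomized communication in radio networks,'' arXiv:1801.00074.

\bibitem{pippenger}
N.~Pippenger, ``Bounds on the performance of protocols for a multiple-access broadcast channel,'' \emph{IEEE Transactions on Information Theory}, vol.~27, no.~2, pp. 145--151, 1981.

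\bibitem{molle}
M.~L. Molle, ``On the capacity of infinite population multiple access protocols,'' \emph{IEEE Transactions on Information Theory}, vol.~28, no.~3, pp. 396--401, 1982.

\bibitem{mt81}
V.~A. Mikhailov and B.~S. Tsybakov, ``Upper bound for the capacity of a random multiple access system,'' \emph{Problems of Information Transmission}, vol.~17, no.~1, pp. 63--67, 1981.

\bibitem{tl87}
B.~S. Tsybakov and N.~B. Likhanov, ``Upper bound on the capacity of a random multiple-access system,'' \emph{Problems of Information Transmission}, vol.~23, no.~3, pp. 224--236, 1987.

\bibitem{tl90}
B.~S. Tsybakov and N.~B. Likhanov, ``Random multiple access with known appearance times of successfully transmitted packets,'' \emph{Problems of Information Transmission}, vol.~26, no.~2, pp. 141--151, 1990.

\bibitem{ruszinko}
M.~Ruszink\'o and P.~Vanroose, ``How an Erd\H{o}s--R\'enyi-type search approach gives an explicit code construction of rate 1 for random access with multiplicity feedback,'' \emph{IEEE Transactions on Information Theory}, vol.~43, no.~1, 1997.

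\bibitem{georgiadis}
L.~Georgiadis and P.~Papantoni-Kazakos, ``A collision resolution protocol for random access channels with energy detectors,'' \emph{IEEE Transactions on Communications}, vol.~30, no.~11, pp. 2413--2420, 1982.

\bibitem{likhanov}
N.~B. Likhanov, I.~Plotnik, Y.~Shavitt, M.~Sidi, and B.~S. Tsybakov, ``Random access algorithms with multiple reception capability and $n$-ary feedback channel,'' \emph{Problems of Information Transmission}, vol.~29, no.~1, pp. 70--79, 1993.

\bibitem{stefanovic21}
\v{C}.~Stefanovi\'c, Y.~Deshpande, H.~M. G\"ursu, and W.~Kellerer, ``Tree-algorithms with multi-packet reception and successive interference cancellation,'' arXiv:2108.00906.

\bibitem{ghez}
S.~Ghez, S.~Verd\'u, and S.~C. Schwartz, ``Optimal decentralized control in the random access multipacket channel,'' \emph{IEEE Transactions on Automatic Control}, vol.~34, no.~11, pp. 1153--1163, 1989.

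\bibitem{zhang}
Y.~J. Zhang, P.~X. Zheng, and S.~C. Liew, ``Wireless local area networks with multiple-packet reception capability,'' arXiv:0710.0789.

\bibitem{stefanovic20}
\v{C}.~Stefanovi\'c, H.~M. G\"ursu, Y.~Deshpande, and W.~Kellerer, ``Analysis of tree-algorithms with multi-packet reception,'' arXiv:2005.13898.

\bibitem{kingman}
J.~F.~C. Kingman, ``Some inequalities for the queue GI/G/1,'' \emph{Biometrika}, vol.~49, pp. 315--324, 1962.

\bibitem{hoggar}
S.~G. Hoggar, ``Chromatic polynomials and logarithmic concavity,'' \emph{Journal of Combinatorial Theory, Series B}, vol.~16, pp. 248--254, 1974.

\end{thebibliography}
\end{document}
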